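\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\len}{{\rm len}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\vol}{{\rm Vol}}

\title{Watchman Routes and Guards in Polyhedral Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A watchman route is a closed curve in a domain from which the whole domain
is visible. We give what appear to be the first approximation algorithms for
this problem in arbitrary polyhedral domains of fixed dimension $d\geq 3$.
Below, $s$ is any integer not smaller than the input length.

\smallskip
(I) Near-optimal routes may be too large to write down. Even in a polyhedron
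with $20$ vertices, every watchman route of polynomial size can be
exponentially longer than the optimum.

\smallskip
(II) Given a starting point, we compute in time polynomial in $s$ a watchman
route that is within a factor $O(\log^3 s)$ of every $s$-bit watchman route
through that point. The entire domain is seen, and general position is not
assumed.

\smallskip
(III) For a domain made of $n$ simplices, we compute in expected time
polynomial in $s$ a guard set that is within a factor $O(\log n)$ of every
guard set with $s$-bit coordinates.

\medskip
\noindent\textbf{\small Keywords}: Watchman route, art gallery problem,
polyhedral domain, group Steiner tree, semialgebraic set, Diophantine
approximation, approximation algorithm.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{polyhedral domain} $P\subset\RR^d$ is a connected union of $n\geq2$
closed $d$-simplices with rational vertices. A point $p$ \emph{sees} a point
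$y$ if the segment $py$ lies in $P$. A \emph{route} is a closed polygonal
curve in $P$, which may retrace itself. It is a \emph{watchman route} if every
point of $P$ is seen from one of its points. The \emph{watchman route problem}
asks for such a route of least length. In the \emph{anchored} version the
route must contain a given point $o\in P$, and in the \emph{floating} version
it need not. The problem is NP-hard in polygons with holes and in
three-dimensional polyhedra~\cite{CN88,DT12}. The question of approximating it
in three dimensions goes back at least to Mitchell's survey~\cite{Mi00}.

\paragraph{Related work.}
In a simple polygon, a shortest watchman route can be found in polynomial
time; see~\cite{DELM03}. For polygons with holes, Mitchell~\cite{Mi13} gave an
$O(\log^2 n)$-approximation, and showed that a ratio $c\log n$ is NP-hard to
achieve for some $c>0$. In three dimensions there are worst-case bounds on the
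length~\cite{DT12} and sampling heuristics~\cite{DK00}, but we know of no
approximation guarantee for general domains.

More is known when there are finitely many regions to visit. Dumitrescu and
T\'oth~\cite{DT16} approximate the shortest tour of $n$ lines in $\RR^d$ within
$O(\log^3 n)$ by building a geometric graph and doubling a group Steiner tree
in it. Our last step follows the same scheme. Nilsson and Schmidt~\cite{NS22}
use group Steiner trees to see finitely many given points in a polygon. In our
problem both the viewpoints and the points to be seen form a continuum, and
the main task is to find the graph.

This difficulty also arises in the \emph{art gallery problem}, which asks for
a smallest set of points that sees $P$. For polygons, Efrat and
Har-Peled~\cite{EH06} approximate the best guard set on an exponentially fine
grid within a logarithmic factor. Bonnet and Miltzow~\cite{BM17} relate that
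guard set to the true optimum under a general position assumption.
Elbassioni~\cite{El17} treats general infinite range spaces of bounded
VC-dimension, leaving an exponentially small fraction of the ranges uncovered.

\paragraph{Our results.}
Table~\ref{table} gives an overview. We first show that an approximation in
the usual sense is impossible in $\RR^3$, without any complexity assumption.

\begin{theorem}\label{thm:lower}
For every integer $m\geq2$ there is a polyhedron in $\RR^3$, homeomorphic to a
ball, with $20$ vertices in $\ZZ^3\cap[-2m^3,2m^3]^3$, such that some watchman
route through the origin has length at most $8m^2$, whereas every watchman
route with fewer than $m/6$ edges has length at least $2m^3$.
\end{theorem}

This input has $O(\log m)$ bits. Hence a polynomial-time algorithm that lists
the vertices of its route has a ratio exponential in the input length, in
either version of the problem. We therefore compare an algorithm with the
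routes that it would have time to write down.

Fix an integer $g\geq1$. An \emph{$s$-point} is a point each of whose
coordinates is a root of a nonzero integer polynomial of degree at most $g$
with coefficients in $[-2^s,2^s]$. An \emph{$s$-route} is a route with at most
$s$ edges whose vertices are $s$-points. Already for $g=1$, this includes every
rational route that can be written with $s$ bits. Throughout, $s$ is an
integer, chosen by the user, that is at least the input length. Our main
result is the following.

\begin{theorem}\label{thm:main}
Given a polyhedral domain $P\subset\RR^d$, a point $o\in P$, and $s$, one can
compute in deterministic time $s^{O(1)}$ a watchman route through $o$ whose
length is $O(\log^3 s)\,\len(\gamma)$ for every watchman $s$-route $\gamma$
through $o$.
\end{theorem}

We can also drop the anchor, or the restriction on the coordinates of
$\gamma$. In each case we obtain a weaker conclusion.

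\begin{theorem}\label{thm:variants}
Each of the following can be computed in deterministic time $s^{O(1)}$.
\begin{itemize}\itemsep0pt
\item[{\rm(i)}] A watchman route of length
$O(\log^3 s)\,(\len(\gamma)+\diam(P)/s)$ for every watchman $s$-route $\gamma$.
\item[{\rm(ii)}] A route through $o$ that sees some point within distance
$2^{-s}$ of each point of $P$, and has length $O(\log^3 s)\,\len(\gamma)$ for
every watchman route $\gamma$ through $o$ with at most $s$ edges and arbitrary
real vertices.
\end{itemize}
If the vertices of the simplices lie in $\ZZ^d\cap[-U,U]^d$, the bound in
{\rm(i)} can be replaced by $O(\log^3(sU))\,\len(\gamma)$, with running time
$(sU)^{O(1)}$.
\end{theorem}

The method applies to stationary guards as well.

\begin{theorem}\label{thm:guards}
Given $P\subset\RR^d$ and $s$, one can compute in expected time $s^{O(1)}$ a
set of $O(k\log n)$ points that sees all of $P$, where $k$ is the least number
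of $s$-points that see all of $P$.
\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{|l|l|c|c|}\hline
Problem & Compared with & Ratio & Time\\ \hline\hline
Routes in $\RR^3$ & all routes & exponential (lower bound) & polynomial\\ \hline
Anchored routes in $\RR^d$ & $s$-routes & $O(\log^3 s)$ & $s^{O(1)}$\\ \hline
Floating routes in $\RR^d$ & $s$-routes & $O(\log^3(sU))$ & $(sU)^{O(1)}$\\ \hline
Point guards in $\RR^d$ & sets of $s$-points & $O(\log n)$ & $s^{O(1)}$\\ \hline
\end{tabular}
\caption{Bounds proved here for seeing the entire domain.}\label{table}
\end{table}

The algorithms proceed in rounds. Each round tries to cover $P$ with a finite
set of candidate segments. A failed round yields a semialgebraic set that
contains no candidate but does contain an edge of the unknown route $\gamma$
(Section~\ref{sec:sensors}). We choose the candidates so that each edge of
$\gamma$ can play this role only $O(s)$ times (Section~\ref{sec:guess}). This
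works even if every small perturbation of the edge loses visibility.

\paragraph{Preliminaries.}
The dimension $d$ and the degree $g$ are fixed, and hidden constants depend on
them. We may assume that $s$ exceeds a suitable constant. Running times count
bit operations. Our outputs have algebraic coordinates of bounded degree,
possibly larger than $g$. Each is given by an integer polynomial and an
isolating interval.

A \emph{sign class} of a family of polynomials is a maximal nonempty set on
which each of them has constant sign ($-$, $0$ or $+$). An
\emph{$(N,\Delta)$-set} is a union of sign classes of at most $N$ integer
polynomials of degree at most $\Delta$, where $N\geq2$ and $\Delta\geq1$. We use
the following standard results; see~\cite{BPR96} and
\cite[Chapters 13 and 14]{BPR06}.

\begin{fact}\label{fact:qe}
Consider $N$ polynomials of bounded degree in a bounded number of variables,
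with $\tau$-bit integer coefficients.
\begin{itemize}\itemsep0pt
\item[{\rm(a)}] They have $N^{O(1)}$ sign classes; this also holds for real
coefficients. Each class contains an algebraic point of degree $O(1)$ with
$O(\tau+\log N)$ bits. If no polynomial vanishes on the class, the point can be
taken rational.
\item[{\rm(b)}] A set defined from these polynomials by a prenex first-order
formula is an $(N^{O(1)},O(1))$-set with $O(\tau+\log N)$-bit coefficients.
\end{itemize}
The points in {\rm(a)} and the description in {\rm(b)} are computable in
polynomial time.
\end{fact}

A bounded number of algebraic parameters of bounded degree may be used in (b),
by introducing a quantified variable for each.

Consider a rooted graph with edge costs $c_e>0$ and a family of vertex sets,
called \emph{groups}. A \emph{group Steiner tree} is a subtree that contains the
root and meets every group. A \emph{fractional tree} assigns values $z_e\geq0$
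to the edges, such that the edges leaving any vertex set that contains the root
and misses some group have total value at least $1$. Its cost is
$\sum_e c_ez_e$.

\begin{fact}[\cite{CCGG98,FRT04,GKR00}]\label{fact:gst}
In a graph with at most $\nu$ vertices and at most $\nu$ groups, a fractional
tree of cost $C$ can be converted in deterministic polynomial time into a group
Steiner tree of cost $O(C\log^3\nu)$.
\end{fact}

Here the deterministic embedding of~\cite{FRT04}, applied with the weights
$z_e$, moves the fractional tree to a dominating tree metric at a loss of
$O(\log\nu)$. The rounding of~\cite{GKR00}, derandomized in~\cite{CCGG98}, loses
a further $O(\log^2\nu)$.

\section{The price of a short description}\label{sec:lower}

We begin with the proof of Theorem~\ref{thm:lower}. Let $h=m^3$, and write
points of $\RR^3$ as $(u,z)$ with $u\in\RR^2$. Place copies of the square
$[-m,m]^2$ at heights $-2h,0,2h$. Place copies of $[-1,1]^2$, the \emph{necks},
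at heights $\pm h$. Let $P$ be the union of the four convex hulls of
consecutive squares. The necks divide $P$ into three convex chambers.

\begin{lemma}\label{lem:short}
Some watchman route through the origin has length at most $8m^2$.
\end{lemma}
\begin{proof}
Visit the integer points of the square at height $0$ row by row, and return to
the start. The length is at most $4m^2+4m+2\sqrt2\,m\leq8m^2$, and the middle
chamber is seen.

Let $y=(u,h+\lambda h)$, with $0<\lambda\leq1$, lie in the upper chamber. Then
$\|u\|_\infty\leq1+\lambda(m-1)$, so $u=u'+\lambda u''$ with
$\|u'\|_\infty\leq1$ and $\|u''\|_\infty\leq m-1$. Let $v$ be an integer point
nearest to $-u''$. The segment from $(v,0)$ to $y$ reaches height $h$ at
$(u+\lambda v)/(1+\lambda)$. This point lies in the neck, because
$\|u+\lambda v\|_\infty\leq1+\lambda/2$. By convexity of the chambers, $(v,0)$
sees $y$. The lower chamber is symmetric.
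\end{proof}

\begin{lemma}\label{lem:many}
A watchman route of length less than $2h$ has at least $m/6$ edges.
\end{lemma}
\begin{proof}
The vertical extent of the route is less than $h$, so by symmetry we may assume
that it lies in $z\leq h/2$. Suppose that its point $(v,z)$ sees the point
$(u,2h)$, and put $r=h-z\geq h/2$. The line of sight crosses the upper neck, so
$\|ru+hv\|_\infty\leq r+h$. Therefore
\[ \|u+hv/r\|_\infty\leq1+h/r\leq3. \]
The map $(v,z)\mapsto-hv/r$ is the central projection from $(0,0,h)$ onto the
plane $z=2h$, and it takes each edge of the route to a segment. Hence the part
of the top square seen from one edge lies in a strip of width $6\sqrt2$. Its
area is at most $6\sqrt2\cdot2\sqrt2\,m=24m$. The top square has area $4m^2$,
so at least $m/6$ edges are needed.
\end{proof}

Lemmas~\ref{lem:short} and~\ref{lem:many} prove Theorem~\ref{thm:lower}.

\section{Guessing hidden points}\label{sec:guess}

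Consider the following game. In round $t=0,1,\ldots$ we propose a finite set
$S_t$, and an adversary replies with a semialgebraic set $G_{t+1}$ disjoint
from $S_t$. We want no $s$-point to belong to many replies. Later the replies
will be computed from the proposals, so the bit length of a proposal must not
depend on that of earlier replies. Otherwise it could grow geometrically.

\begin{lemma}\label{lem:guess}
Fix $k$ and $\Delta$. There is an algorithm that, given $s$, $N$ and
$(N,\Delta)$-sets $G_1,\ldots,G_t\subset\RR^k$, where $t\geq0$, computes a
finite set $S_t\subset\RR^k$ with the following properties.
\begin{itemize}\itemsep0pt
\item[{\rm(i)}] $S_t$ has $(sN(t+1))^{O(1)}$ points. They are algebraic of degree
$O(1)$ with $O(s+\log(N(t+1)))$ bits. The running time is polynomial in $s$,
$N$, $t$ and the bit length of the coefficients.
\item[{\rm(ii)}] For every sequence $G_1,G_2,\ldots$ and every $s$-point $x$,
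only $O(s)$ indices $t$ satisfy both $x\in G_{t+1}$ and
$G_{t+1}\cap S_t=\emptyset$.
\end{itemize}
\end{lemma}

\paragraph{Two auxiliary lemmas.}
The proof is a halving argument, as in mistake-bounded learning~\cite{Li88}.
The first lemma supplies proposals that force a volume to drop.

\begin{lemma}\label{lem:net}
Fix $a$ and $\Delta$. Given an $(N,\Delta)$-set $C\subset[0,1]^a$, a rational
$\eps\in(0,1)$, and an integer $m\geq1$, one can compute a set $R\subset C$ that
meets every $(N,\Delta)$-set $A\subset C$ with
\[ \vol(A)\geq\eps\,\vol(C)+2^{-m}. \]
The set $R$ has $(Nm/\eps)^{O(1)}$ points, with dyadic coordinates of
$O(m+\log(N/\eps))$ bits. The running time is polynomial in $N$, $m$, $1/\eps$
and the input length.
\end{lemma}
\begin{proof}
We use induction on $a$, for all $\Delta$. For $a=0$, volume is counting measure
and we take $R=C$.

Let $a\geq1$. The fiber of an $(N,\Delta)$-set $A$ above $u\in[0,1]^{a-1}$
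consists of at most $\mu=N\Delta+1$ intervals, possibly degenerate. Let
$\ell_A(u)$ be the length of the longest one, or $0$ if there is none. Let
$\theta$ be the largest power of two not exceeding $\eps/(4\mu)$, and let
$m'=m+\lceil\log_2(3\mu)\rceil$. For $j=0,\ldots,m'$ put
\[ C_j=\{u:2^{-j-1}<\ell_C(u)\leq2^{-j}\},\qquad
   A_j=\{u\in C_j:\ell_A(u)>\theta2^{-j}\}. \]
By Fact~\ref{fact:qe}(b), these are $(N',\Delta')$-sets, where $N'=N^{O(1)}$
and $\Delta'=O(1)$ do not depend on $A$. Apply the induction hypothesis to $C_j$
with the parameters $N',\Delta',\theta,m'$, and call the result $R_j$.

For each $j$ and each $u\in R_j$, put into $R$ all points of $C$ above $u$ whose
last coordinate is a multiple of $\theta2^{-j}$. There are at most
$\mu(1/\theta+1)$ such points, and they are found by isolating real roots. This
gives the bounds on size, bit length and time.

Suppose that $R$ misses an $(N,\Delta)$-set $A\subset C$. Then $R_j$ misses
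$A_j$, so $\vol(A_j)<\theta\,\vol(C_j)+2^{-m'}$ for every $j$. Outside the sets
$C_j$ we have $\ell_A\leq\ell_C\leq2^{-m'-1}$. Hence
\begin{align*}
\frac{\vol(A)}{\mu}\leq\int\ell_A
&\leq2^{-m'-1}+\sum_j2^{-j}\bigl(\vol(A_j)+\theta\,\vol(C_j)\bigr)\\
&<3\cdot2^{-m'}+2\theta\sum_j2^{-j}\,\vol(C_j)
\ \leq\ 3\cdot2^{-m'}+4\theta\,\vol(C).
\end{align*}
Thus $\vol(A)<2^{-m}+\eps\,\vol(C)$.
\end{proof}

Volume alone is not enough, since the sign class of the hidden point may be
extremely thin or lower-dimensional. The second lemma shows that we can then
find an equation for the point with short coefficients. Its proof is the
decomposition of Frank and Tardos~\cite{FT87}, applied to coefficient vectors.

Fix $a$ and $\Delta$, and let $D$ be the number of monomials of degree at most
$\Delta$ in $a$ variables. For an integer $b\geq1$, put $I=[0,1]^a$ and
$\Lambda=I\cap2^{-b}\ZZ^a$.

\begin{lemma}\label{lem:round}
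There is a number $\rho\in(0,1)$ with $\log(1/\rho)=O(b)$ such that the following
holds. From a rational polynomial $f$ of degree at most $\Delta$, one can
compute in polynomial time a set $F(f)$ of at most $D$ integer polynomials, of
degree at most $\Delta$ and with $O(b)$-bit coefficients. If $x\in\Lambda$,
$x'\in I$, $|x-x'|\leq\rho$, and every member of $F(f)$ that vanishes at $x$
also vanishes at $x'$, then $f(x)$ and $f(x')$ have the same sign.
\end{lemma}
\begin{proof}
Let $\eta=2^{-b\Delta}/(4D)$, $Q=2^{D(D+1)/4}\eta^{-D}$ and
$\rho=\eta/(Q\Delta)$. We use induction on the number of nonzero coefficients,
with $F(0)=\emptyset$.

Multiply $f$ by a positive number so that the largest absolute value of a
coefficient is $1$. Simultaneous Diophantine approximation
\cite[Proposition 1.39]{LLL82} finds in polynomial time an integer $q\in[1,Q]$
and an integer polynomial $p$ such that all coefficients of $r=qf-p$ have
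absolute value at most $\eta$. The coefficients of $p$ have absolute value at
most $Q$. Wherever the coefficient of $f$ is $0$ or $\pm1$, that of $r$ is an
integer, and hence is zero. So $r$ has fewer nonzero coefficients than $f$, and
we put $F(f)=\{p\}\cup F(r)$.

If $p(x)=0$, then $p(x')=0$. In this case $qf$ agrees with $r$ at both points,
and the induction hypothesis applies. Otherwise $|p(x)|\geq2^{-b\Delta}=4D\eta$,
because $x\in\Lambda$. We have $|r|\leq D\eta$ on $I$, and
$|p(x)-p(x')|\leq DQ\Delta\rho=D\eta$. Thus $qf(x)$ and $qf(x')$ are both within
$2D\eta$ of $p(x)$, and both have its sign.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:guess}]
\emph{Reduction to a grid.} Map $(u_0,\ldots,u_g,u_*)\in[0,1]^{g+2}$ to the
$\lceil gu_*\rceil$-th smallest real root of $\sum_i(2u_i-1)\xi^i$. If this
polynomial in $\xi$ is zero or has no such root, use the value $0$. Applying
this map in each coordinate gives a fixed semialgebraic map
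$\varphi:I\to\RR^k$, with $a=(g+2)k$. For $b=s+g$, every $s$-point lies in
$\varphi(\Lambda)$: a coefficient $\alpha_i$ is encoded by
$u_i=(1+2^{-s}\alpha_i)/2$, and every root index has a code since
$2^{-b}\leq1/g$.

By Fact~\ref{fact:qe}(b), each $\varphi^{-1}(G_i)$ is an $(N^{O(1)},O(1))$-set.
We play against these preimages and map our proposals by $\varphi$. After
renaming $N$ and $\Delta$, it suffices to treat $(N,\Delta)$-sets $G_i\subset I$
and a hidden point $x\in\Lambda$.

\smallskip
\emph{The proposals.} Let $\F_t$ be the union of the sets $F(f)$ over the
polynomials $f$ that describe $G_1,\ldots,G_t$. For each choice of at most $D$
members of $\F_t$, let $Z$ be their common zero set in $I$; the empty choice
gives $Z=I$. If $Z\neq\emptyset$, let $\pi_Z(u)$ be the lexicographically first
among the points of $Z$ nearest to $u$. For each sign class $\sigma$ of the
polynomials of $G_1,\ldots,G_t$, put
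\[ C(Z,\sigma)=\{u\in I:\pi_Z(u)\in\sigma\}. \]
By Fact~\ref{fact:qe}(b), this is an $(N_t,\Delta')$-set, where
$N_t=(N(t+1))^{O(1)}$ is nondecreasing in $t$ and $\Delta'$ is a constant.

Choose an integer $m=O(b)$ with $4\cdot2^{-m}\leq(\rho/(2a))^a$. Apply
Lemma~\ref{lem:net} to $C(Z,\sigma)$ with the parameters $N_{t+1}$, $\Delta'$,
$\eps=1/4$ and $m$, and call the result $R(Z,\sigma)$. We propose
\[ S_t=\bigcup_{Z,\sigma}\pi_Z\bigl(R(Z,\sigma)\bigr). \]
There are $(N(t+1))^{O(1)}$ pairs $(Z,\sigma)$. Each proposed point is defined
by a formula of bounded size from a point of $R(Z,\sigma)$ and at most $D$
polynomials with $O(b)$-bit coefficients. Fact~\ref{fact:qe} now gives (i).

\smallskip
\emph{Counting the replies that contain $x$.} Let $E_t$ be the linear span of
the members of $\F_t$ that vanish at $x$, and let $Z_t\ni x$ be its zero set in
$I$. At most $D$ of these members span $E_t$, so $Z_t$ is one of the sets $Z$
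used in round $t$. Let $\sigma_t$ be the sign class of $x$ in that round, and
put $K_t=C(Z_t,\sigma_t)$.

If $u\in I$ and $|u-x|\leq\rho/2$, then $|\pi_{Z_t}(u)-x|\leq2|u-x|\leq\rho$.
Lemma~\ref{lem:round} then shows that $\pi_{Z_t}(u)\in\sigma_t$. So $K_t$
contains a cube of side $\rho/(2a)$, and
\begin{equation}\label{eq:vol}
4\cdot2^{-m}\leq\vol(K_t)\leq1.
\end{equation}

The spaces $E_t$ increase with $t$, so $Z_{t+1}\neq Z_t$ for at most $D$
indices. For every other index, $K_{t+1}\subset K_t$. Suppose that such an index
also satisfies $x\in G_{t+1}$ and $G_{t+1}\cap S_t=\emptyset$. Then
$\sigma_{t+1}\subset G_{t+1}$, so the $(N_{t+1},\Delta')$-set $K_{t+1}$ misses
$R(Z_t,\sigma_t)$. By Lemma~\ref{lem:net} and~\eqref{eq:vol},
\[ \vol(K_{t+1})<\tfrac14\vol(K_t)+2^{-m}\leq\tfrac12\vol(K_t). \]
By~\eqref{eq:vol}, this can happen at most $m$ times while $Z_t$ stays the same.
The number of indices in (ii) is therefore at most $(D+1)m+D=O(s)$.
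\end{proof}

\section{Covering with connected sensors}\label{sec:sensors}

We now use Lemma~\ref{lem:guess} to reduce a group Steiner problem with a
continuum of leaves and groups to a finite one. A \emph{sensor system} for $P$
consists of
\begin{itemize}\itemsep0pt
\item a positive integer $B$ and a rooted graph $H$ with unit edge costs, where
$B$ and the size of $H$ are $s^{O(1)}$;
\item a set $X\subset\RR^k$ of \emph{sensors}, where $k$ is fixed;
\item for each $x\in X$, a closed set $V(x)\subset P$ called its \emph{view}, a
vertex $v(x)$ of $H$, and an integer cost $c(x)\in[1,B]$.
\end{itemize}
The \emph{view relation} $\{(x,y):x\in X,\ y\in V(x)\}$ and the \emph{types}
$\{x\in X:v(x)=v,\ c(x)=c\}$ must be given as $(s^{O(1)},O(1))$-sets with
$s^{O(1)}$-bit coefficients.

\paragraph{The graph $H(S)$.}
For a finite set $S\subset X$, attach each $x\in S$ to $v(x)$ as a leaf, by an
edge of cost $c(x)$. Call the resulting graph $H(S)$. Every $y\in P$ defines the
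group $\{x\in S:y\in V(x)\}$.

If the sensors in $S$ are algebraic of bounded degree, then polynomially many of
these groups suffice, and they can be found in polynomial time. Describe $P$ and
all the views $V(x)$, $x\in S$, by nonzero integer polynomials, using
Fact~\ref{fact:qe}(b). Choose a rational \emph{witness} in each sign class that
lies in $P$ and on which no polynomial vanishes. Since $P$ is the closure of its
interior, every $y\in P$ lies in the closure of such a class. Since the views are
closed, the group of $y$ contains the group of the witness of that class. So an
integral or fractional tree for the groups of the witnesses is one for all groups.

\begin{lemma}\label{lem:cover}
Given a sensor system, one can in deterministic time $s^{O(1)}$ either report
failure, or compute a finite set $S\subset X$ and a fractional tree of cost at
most $2B$ in $H(S)$. Failure does not occur if $H(S^*)$ has a group Steiner tree
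of cost at most $B$ for some set $S^*\subset X$ of $s$-points.
\end{lemma}

A \emph{test} is a pair $(y,A)$, where $y\in P$ and $A$ is a set of vertices of
$H$ containing the root. An edge of $H$ \emph{passes} the test if exactly one of
its ends is in $A$. A sensor $x\in X$, and its leaf edge, pass if $v(x)\in A$ and
$y\in V(x)$. For every $S$, each group Steiner tree of $H(S)$ has an edge that
passes a given test. Indeed, its path from the root to the group of $y$ either
leaves $A$ within $H$, or ends with a passing leaf edge.

Step~2 below is the iterative reweighting of Clarkson~\cite{Cl93} and of
Br\"onnimann and Goodrich~\cite{BG95}, with costs. Its purpose here is to keep
the number of tests independent of the number of candidates.

\medskip
\noindent{\bf Algorithm A1.} Put $T=4Bs$. For $t=0,1,\ldots$ do the following.
\begin{itemize}
\item[] {\sc Step 1:} Compute $S_t$ from $G_1,\ldots,G_t$ by
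Lemma~\ref{lem:guess}. Put $S=S_t\cap X$, and construct $H(S)$ and its witnesses.
Give each edge $e$ the weight $w_e=1$.

\item[] {\sc Step 2:} Repeat $T$ times. Put $W=\sum_ew_e$ and
$z_e=2Bw_e/(c_eW)$. Check by minimum cut computations whether $z$ is a fractional
tree, and if so, return $S$ and $z$. Otherwise take a violated cut, a witness $y$
whose group it misses, and the set $A$ of vertices of $H$ on its root side.
Record the test $(y,A)$, and multiply $w_e$ by $1+1/c_e$ for each edge $e$ that
passes it.

\item[] {\sc Step 3:} Let $G_{t+1}$ be the set of all $x\in X$ that pass at
least $4s\,c(x)$ of the $T$ tests of this round, counted with multiplicity.
\end{itemize}
Report failure after $\kappa Bs+1$ rounds, where $\kappa s$ is the bound in
Lemma~\ref{lem:guess}(ii).

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
\emph{Running time.} The set $G_{t+1}$ is described by the polynomials of the
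types, together with those of the view relation after substituting each of the
$T$ rational witnesses and clearing denominators. So it is an $(N,\Delta)$-set,
where $N=s^{O(1)}$ and $\Delta=O(1)$ are known in advance and do not depend on
$t$ or $S$.

By Lemma~\ref{lem:guess}(i), the number and bit length of the candidates are
bounded by one fixed polynomial in $s$ in all rounds. Hence so are those of the
witnesses and of the coefficients of $G_{t+1}$. The weights have polynomial bit
length as well. The total time is $s^{O(1)}$. In particular, for $s$ above a
constant, $H(S)$ has at most $2^s$ edges. A returned fractional tree has cost
$\sum_e c_ez_e=2B$.

\smallskip
\emph{The reply contains no candidate.} Consider a round that reaches Step~3.
Every edge that passes a recorded test crosses the violated cut from which the
test was obtained. At that moment the passing edges have total $z$-value less
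than $1$. The update therefore increases $W$ by
\[ \sum_{e\text{ passes}}\frac{w_e}{c_e}
 =\frac{W}{2B}\sum_{e\text{ passes}}z_e\leq\frac{W}{2B}. \]
If the edge $e$ passes $T_e$ of the tests, it follows that
\[ 2^{T_e/c_e}\leq\Bigl(1+\frac1{c_e}\Bigr)^{T_e}
 \leq2^s\Bigl(1+\frac1{2B}\Bigr)^{4Bs}\leq2^s\exp(2s)<2^{4s}. \]
Thus
\begin{equation}\label{eq:few}
T_e<4s\,c_e\qquad\text{for every edge $e$ of $H(S)$.}
\end{equation}
For the leaf edges this says that $G_{t+1}\cap S_t=\emptyset$.

\smallskip
\emph{The reply contains a hidden sensor.} Let $H(S^*)$ have a group Steiner tree
of cost at most $B$. After discarding unused sensors, $|S^*|\leq B$. Each test is
passed by an edge of this tree. Summing over its edges gives
\[ \sum_eT_e\geq T=4Bs\geq4s\sum_ec_e, \]
so one of them has $T_e\geq4s\,c_e$. By~\eqref{eq:few}, it is not an edge of $H$.
Hence $G_{t+1}$ contains a point of $S^*$.

By Lemma~\ref{lem:guess}(ii), each point of $S^*$ lies in at most $\kappa s$ of
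the replies. So at most $\kappa Bs$ rounds reach Step~3, and the algorithm does
not fail.
\end{proof}

\section{Watchman routes in $\RR^d$}\label{sec:routes}

To prove Theorems~\ref{thm:main} and~\ref{thm:variants}, we use segments as
sensors. The statements ``$pq\subset P$'' and ``some point of $pq$ sees $y$'' are
first-order formulas with $O(1)$ variables and $O(n)$ polynomials of bounded
degree. They define closed sets, because $P$ is compact.

\paragraph{Guessing the length.}
Let $r(o)$ be the least $r\geq0$ such that each point of $P$ is seen from a point
within distance $r$ of $o$. If $r(o)=0$, then $o$ sees $P$ and we return the
single point $o$. Otherwise, by Fact~\ref{fact:qe}(b), $r(o)$ is a positive root
of a nonzero polynomial of bounded degree with $O(s)$-bit integer coefficients.
So every watchman route through $o$ has length at least $r(o)\geq2^{-O(s)}$. A
route with at most $s$ edges has length at most $s\,\diam(P)\leq2^{O(s)}$. We try
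all $O(s)$ powers of two $L$ in this range. For any watchman route $\gamma$
through $o$ with at most $s$ edges, one of them satisfies
\begin{equation}\label{eq:L}
\len(\gamma)\leq L\leq2\,\len(\gamma).
\end{equation}

\paragraph{Construction of the sensor system.}
Put $\delta=L/s^2$ and $B=(2d+7)s^2$. Tile the box $o+[-L,L]^d$ with closed cubes
of side $\delta$. A \emph{cell} is a nonempty intersection of one of these cubes
with one of the simplices of $P$. There are at most $n(2s^2)^d$ cells. Each is
convex and has diameter at most $\sqrt d\,\delta$. The vertices of $H$ are the
cells, two cells are adjacent if they intersect, and the root is a cell
containing $o$.

A sensor is a pair $x=(p,q)\in\RR^{2d}$ such that $p$ lies in the box,
$pq\subset P$, and $|pq|\leq L$. Its view is the set of points seen from $pq$.
The vertex $v(x)$ is the first cell containing $p$ in some fixed order, and
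$c(x)=\max\{1,\lceil|pq|/\delta\rceil\}$. By Fact~\ref{fact:qe}(b), this is a
sensor system. Its polynomials have $O(s)$-bit coefficients, and their degrees
are bounded in terms of $d$ alone.

\begin{lemma}\label{lem:tree}
Let $\gamma$ be a watchman route through $o$ with at most $s$ edges and length at
most $L$. Let $S^*$ be the set of its edges, regarded as sensors. Then $H(S^*)$
has a group Steiner tree of cost at most $B$ that contains all of $S^*$.
\end{lemma}
\begin{proof}
The route lies in the box, so its edges are sensors. Cut each edge $e$ at the
endpoints of its intersections with the simplices, and wherever it meets a grid
hyperplane that does not contain it. This gives at most $2n+d(|e|/\delta+1)+1$
closed pieces, each contained in a cell. Since $n\leq s$ and
$\len(\gamma)\leq s^2\delta$, there are at most $s(2s+d+1)+ds^2$ pieces in all.

The cells of consecutive pieces are equal or adjacent, so they form a walk in
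$H$. The root and each cell $v(x)$, $x\in S^*$, contain a point of $\gamma$.
They can therefore be joined to the walk by at most $s+1$ further edges. The
leaf edges cost at most $\sum_e(1+|e|/\delta)\leq s+s^2$. We obtain a connected
subgraph of cost at most
\[ s(2s+d+1)+ds^2+(s+1)+(s+s^2)\leq B. \]
Any spanning tree of it meets every group, because $\gamma$ sees $P$.
\end{proof}

\noindent{\bf Algorithm A2.} For each value of $L$ do the following.
\begin{itemize}
\item[] {\sc Step 1:} Run Algorithm A1 on the sensor system. If it fails, go on
to the next $L$.
\item[] {\sc Step 2:} Round the fractional tree by Fact~\ref{fact:gst}, using the
groups of the witnesses.
\item[] {\sc Step 3:} Choose a rational representative in each cell, with $o$
representing the root. Draw a tree edge between two cells as a path that joins
their representatives through a common point of the cells. Draw the leaf edge of
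$(p,q)$ as the path from the representative of $v(p,q)$ through $p$ to $q$. Walk
around the tree, traversing each path twice.
\end{itemize}
Return the shortest route found; comparing lengths within a factor $2$ is enough.
If there is none, return any route that visits all the simplices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A route produced in Step~3 contains $o$, and it lies in $P$ because the cells are
convex. For each $y\in P$ it contains a segment from the group of $y$, so it is a
watchman route. An edge of cost $c$ is drawn with length at most
$2\sqrt d\,\delta c$. The graph has $s^{O(1)}$ vertices and witnesses, so the
rounded tree costs $O(B\log^3s)$. The route therefore has length
\[ O(\delta B\log^3s)=O(L\log^3s). \]
Let $\gamma$ be a watchman $s$-route through $o$, and let $L$
satisfy~\eqref{eq:L}. The edges of $\gamma$ are $s$-points of $\RR^{2d}$. By
Lemmas~\ref{lem:cover} and~\ref{lem:tree}, Step~1 does not fail for this $L$.
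The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variants}]
(i) Divide the bounding box of $P$ into $s^d$ congruent boxes. From each nonempty
intersection of a box with a simplex, choose a vertex $o$; it has $O(s)$ bits. A
vertex $p$ of $\gamma$ lies in one of these convex sets. Adding a trip from $p$
to the chosen point $o$ and back gives an $O(s)$-route through $o$ of length
$\len(\gamma)+O(\diam(P)/s)$. So it suffices to apply Theorem~\ref{thm:main}, with
$O(s)$ in place of $s$, to all the chosen anchors.

Now assume integer coordinates in $[-U,U]$. The function $r(o)$ is a supremum of
distances to closed sets, so it is continuous and attains a minimum $r_0$ on $P$.
If $r_0=0$, then Fact~\ref{fact:qe} finds a point that sees $P$. Otherwise $r_0$
is a positive root of a nonzero polynomial of bounded degree with
$O(\log(nU))$-bit integer coefficients. Every watchman route then has length at
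least $r_0\geq(nU)^{-O(1)}$. Replacing $s$ by $s(nU)^{O(1)}$ makes the additive
term at most $\len(\gamma)$. This proves the last statement of the theorem.

\smallskip
(ii) Run Algorithm A2 with each view $V(x)$ replaced by the set $V^+(x)$ of points
of $P$ at distance at most $2^{-s}$ from $V(x)$. This is again a sensor system,
and every route returned has the required visibility property. It remains to show
that Step~1 succeeds when $L$ satisfies~\eqref{eq:L}.

Let $Y$ consist of the points of the simplices whose barycentric coordinates are
multiples of $2^{-\beta}$. For a suitable $\beta=O(s)$, every point of $P$ is
within $2^{-s}$ of $Y$. The set $Y$ is used only in the analysis. Substitute each
point of $Y$ into the polynomials of the original view relation, and add the
polynomials of the types. This gives $2^{O(s)}$ polynomials on $\RR^{2d}$ with
$O(s)$-bit coefficients.

By Fact~\ref{fact:qe}(a), the sign class of each edge of $\gamma$ contains an
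algebraic point with $O(s)$ bits, of degree at most a constant $g_0(d)$. That
point is a sensor of the same type as the edge, and it sees the same points of
$Y$. Make these replacements in the tree of Lemma~\ref{lem:tree}. The cost is
unchanged and the views cover $Y$, so the enlarged views cover $P$. Hence
Algorithm A1 does not fail when it is run with $g=g_0(d)$ and $O(s)$ in place
of $s$.
\end{proof}

\section{Point guards in $\RR^d$}\label{sec:guards}

It remains to prove Theorem~\ref{thm:guards}. Let $H$ be a single vertex, let
$X=P$, let $V(x)$ be the set of points seen from $x$, and let $c(x)=1$. Run
Algorithm A1 for $B=1,\ldots,n$, and stop at the first success. If there is none,
then $k>n$ by Lemma~\ref{lem:cover}, and we place one guard in each simplex.
Otherwise $B\leq k$. Normalizing the fractional tree gives a probability
distribution on $S$ under which every group has probability at least $1/(2B)$.

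We use the $\eps$-net bound in the following form~\cite{BEHW89,HW87}. Suppose that
a set system has at most $\Pi(j)$ traces on any $j$ points. Then $r\geq8/\eps$
independent samples miss some set of probability greater than $\eps$ with
probability at most $2\,\Pi(2r)\,2^{-\eps r/2}$.

Each view is described by $n^{O(1)}$ real polynomials of bounded degree. By
Fact~\ref{fact:qe}(a), the groups satisfy $\Pi(j)\leq(nj)^{O(1)}$. Take
$\eps=1/(4B)$. Since $B\leq n$, a sample of size $r=O(B\log n)$ meets every group
with probability at least $1/2$. We check this on the witnesses and repeat if
necessary. The resulting $O(k\log n)$ points see all of $P$. \qed

\section{Conclusion}\label{sec:conclusion}

In three dimensions, no polynomial-time algorithm can write down a route close to
the unrestricted optimum on all inputs. Among anchored routes of any given
description length, however, a polylogarithmic approximation is possible. Our
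results do not answer the following questions.

\begin{itemize}\itemsep0pt
\item[(1)] Does Theorem~\ref{thm:main} hold for all routes $\gamma$ with at most
$s$ edges and arbitrary real vertices? Theorem~\ref{thm:variants}(ii) may leave an
exponentially thin set unseen.
\item[(2)] Can floating routes be approximated without an additive term in time
polynomial in $s$ alone?
\item[(3)] How much smaller than the best set of $s$-points can a guard set with
real coordinates be, in $\RR^3$ and for polynomial $s$?
\item[(4)] Can the ratio $O(\log^3s)$ be lowered to $O(\log^2s)$?
\end{itemize}

\begin{thebibliography}{99}\itemsep0pt

\bibitem{BPR96} S.~Basu, R.~Pollack, and M.-F.~Roy, On the combinatorial and
algebraic complexity of quantifier elimination, \emph{J. ACM} 43 (1996),
1002--1045.

\bibitem{BPR06} S.~Basu, R.~Pollack, and M.-F.~Roy, \emph{Algorithms in Real
Algebraic Geometry}, 2nd edition, Springer, 2006.

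\bibitem{BEHW89} A.~Blumer, A.~Ehrenfeucht, D.~Haussler, and M.~K.~Warmuth,
Learnability and the Vapnik--Chervonenkis dimension, \emph{J. ACM} 36 (1989),
929--965.

\bibitem{BM17} \'E.~Bonnet and T.~Miltzow, An approximation algorithm for the art
gallery problem, \emph{Proc. 33rd SoCG}, 2017; arXiv:1607.05527.

\bibitem{BG95} H.~Br\"onnimann and M.~T.~Goodrich, Almost optimal set covers in
finite VC-dimension, \emph{Discrete Comput. Geom.} 14 (1995), 463--479.

\bibitem{CCGG98} M.~Charikar, C.~Chekuri, A.~Goel, and S.~Guha, Rounding via
trees: deterministic approximation algorithms for group Steiner trees and
$k$-median, \emph{Proc. 30th STOC}, 1998, 114--123.

\bibitem{CN88} W.~Chin and S.~Ntafos, Optimum watchman routes,
\emph{Inform. Process. Lett.} 28 (1988), 39--44.

\bibitem{Cl93} K.~L.~Clarkson, Algorithms for polytope covering and
approximation, \emph{Proc. 3rd WADS}, 1993, 246--252.

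\bibitem{DK00} T.~Danner and L.~E.~Kavraki, Randomized planning for short
inspection paths, \emph{Proc. IEEE ICRA}, 2000.

\bibitem{DELM03} M.~Dror, A.~Efrat, A.~Lubiw, and J.~S.~B.~Mitchell, Touring a
sequence of polygons, \emph{Proc. 35th STOC}, 2003, 473--482.

\bibitem{DT12} A.~Dumitrescu and C.~D.~T\'oth, Watchman tours for polygons with
holes, \emph{Comput. Geom.} 45 (2012), 326--333.

\bibitem{DT16} A.~Dumitrescu and C.~D.~T\'oth, The traveling salesman problem for
lines, balls and planes, \emph{ACM Trans. Algorithms} 12(3) (2016);
arXiv:1303.6659.

\bibitem{EH06} A.~Efrat and S.~Har-Peled, Guarding galleries and terrains,
\emph{Inform. Process. Lett.} 100 (2006), 238--245.

\bibitem{El17} K.~Elbassioni, Finding small hitting sets in infinite range spaces
of bounded VC-dimension, \emph{Proc. 33rd SoCG}, 2017; arXiv:1610.03812.

\bibitem{FRT04} J.~Fakcharoenphol, S.~Rao, and K.~Talwar, A tight bound on
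approximating arbitrary metrics by tree metrics, \emph{J. Comput. System Sci.} 69
(2004), 485--497.

\bibitem{FT87} A.~Frank and \'E.~Tardos, An application of simultaneous
Diophantine approximation in combinatorial optimization, \emph{Combinatorica} 7
(1987), 49--65.

\bibitem{GKR00} N.~Garg, G.~Konjevod, and R.~Ravi, A polylogarithmic
approximation algorithm for the group Steiner tree problem, \emph{J. Algorithms}
37 (2000), 66--84.

\bibitem{HW87} D.~Haussler and E.~Welzl, $\eps$-nets and simplex range queries,
\emph{Discrete Comput. Geom.} 2 (1987), 127--151.

\bibitem{LLL82} A.~K.~Lenstra, H.~W.~Lenstra, Jr., and L.~Lov\'asz, Factoring
polynomials with rational coefficients, \emph{Math. Ann.} 261 (1982), 515--534.

\bibitem{Li88} N.~Littlestone, Learning quickly when irrelevant attributes abound:
a new linear-threshold algorithm, \emph{Machine Learning} 2 (1988), 285--318.

\bibitem{Mi00} J.~S.~B.~Mitchell, Geometric shortest paths and network
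optimization, in \emph{Handbook of Computational Geometry}, Elsevier, 2000,
633--701.

\bibitem{Mi13} J.~S.~B.~Mitchell, Approximating watchman routes,
\emph{Proc. 24th SODA}, 2013, 844--855.

\bibitem{NS22} B.~J.~Nilsson and C.~Schmidt, $k$-transmitter watchman routes,
arXiv:2202.01757, 2022.

\end{thebibliography}

\end{document}
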